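\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\title{Non-Compact Symplectic Toric Manifolds by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20; 37J35}
\keywords{symplectic toric manifold; moment map; manifold with corners}

\begin{document}

\begin{abstract}
Karshon and Lerman proved that every unimodular local embedding of a manifold
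with corners $W$ into the dual of the Lie algebra of a torus $G$ comes from a
symplectic toric manifold, and that these manifolds are classified by
$H^2(W,\Z_G\times\R)$. We give a short proof of both statements. The local
models are open subsets of $\C^n$. Between two of them there is exactly one
isomorphism that matches their non-negative real points, so the models glue
with no cocycle condition to check. Their automorphisms are found by dividing
an invariant function by a coordinate, and the classification then follows from
one exact sequence of sheaves. The proof uses no symplectic reduction, no
cutting, no stacks, and not the theorem of Haefliger and Salem.
\end{abstract}

\maketitle

\section{Introduction}

By Delzant's theorem \cite{De}, a compact connected symplectic toric manifold
is determined by its moment polytope, and every unimodular polytope occurs.
Without compactness the image of the moment map carries too little information.
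Karshon and Lerman \cite{KL} found what should replace it: the orbit space, the
map that the moment map induces on it, and a cohomology class of degree two.
Our aim is to give a short proof of their theorem.

Let $G$ be a torus of dimension $n$, with Lie algebra $\g$ and integral lattice
$\Z_G=\ker(\exp\colon\g\to G)$. The following notions are those of \cite{KL}.

\begin{Definition}\label{def:ule}
A \emph{unimodular cone} is a set
$\{\eta\in\g^* \mid \langle\eta-\epsilon,v_j\rangle\ge0,\ 1\le j\le k\}$, where
$\epsilon\in\g^*$ and $v_1,\dots,v_k$ is part of a basis of $\Z_G$. A smooth map
$\psi\colon W\to\g^*$ from a manifold with corners is a \emph{unimodular local
embedding} if it takes a neighbourhood of each point diffeomorphically onto an
open subset of a unimodular cone.
\end{Definition}

\begin{Definition}\label{def:over}
A \emph{symplectic toric $G$-manifold over $\psi$} is a $2n$-dimensional
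symplectic manifold $(M,\omega)$ with an effective symplectic $G$-action and a
quotient map $\pi\colon M\to W$ such that $\mu=\psi\circ\pi$ is a moment map.
Here a \emph{quotient map} is a smooth surjection whose fibres are the orbits
and through which every invariant smooth map factors smoothly. An
\emph{isomorphism} is an equivariant symplectomorphism that commutes with the
maps to $W$.
\end{Definition}

\begin{Theorem}[{Karshon--Lerman \cite[Theorem 1.3]{KL}}]\label{thm:main}
Let $\psi\colon W\to\g^*$ be a unimodular local embedding.
\begin{enumerate}
\item There is a symplectic toric $G$-manifold over $\psi$.
\item The isomorphism classes of symplectic toric $G$-manifolds over $\psi$ are
in bijection with $H^2(W,\Z_G\times\R)\simeq H^2(W,\Z_G)\times H^2(W,\R)$.
\end{enumerate}
\end{Theorem}

Part (1) is the harder half in \cite{KL}. Local solutions are easy to write
down, but gluing them by arbitrarily chosen isomorphisms meets an obstruction
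in $H^3(W,\Z_G\times\R)$. For a polytope the obstruction group vanishes, as
Lerman and Tolman observed \cite{LT0}, but for general $W$ it does not. Karshon
and Lerman therefore extend symplectic reduction to manifolds with corners, use
it to cut symplectic principal bundles over $W$ locally, and patch the cuts into
a functor. For part (2) they show, with a theorem of Haefliger and Salem
\cite{HS}, that this functor is an equivalence of stacks, and then classify the
bundles using connections and Moser's method. The theorem also follows from
Mol's more general classification of toric actions of symplectic torus bundles
\cite{Mol}. Under a finiteness hypothesis, Fernandes and Mol \cite{FM} construct
the manifolds by a global reduction.

Our proof works directly with the toric manifolds. We choose integral affine
coordinates $x=(x_1,\dots,x_n)$ on $W$ that are \emph{all} non-negative, so that
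every local model is an open subset of $\C^n$, with $x_j=|z_j|^2$. Such a model
has a distinguished section, $\sqrt{x}$. Everything then follows from three
local facts.
\begin{itemize}
\item Two models over the same open set are related by a \emph{unique}
isomorphism that matches their sections (Lemma~\ref{lem:change}). Uniqueness
gives the cocycle condition, and hence part~(1).
\item An automorphism of a model multiplies each $z_j$ by a smooth function of
$x$ (Lemma~\ref{lem:divide}).
\item Every symplectic toric manifold is locally a model
(Lemma~\ref{lem:normal}).
\end{itemize}
Apart from elementary sheaf cohomology we quote two classical theorems:
Whitney's theorem on even functions, and the normal form for a Hamiltonian
action near an orbit. Both are also needed in \cite{KL}. No result of \cite{KL}
enters the proof.

Section~\ref{sec:exist} proves part (1). Section~\ref{sec:aut} determines the
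sheaf of automorphisms, and Section~\ref{sec:class} deduces part (2) and checks
that the resulting classes are those of \cite{KL}. The two quoted theorems are
stated, and applied to our setting, in Appendices~\ref{app:quot}
and~\ref{app:normal}.

We close the introduction with the sources of the ideas that we use.

\begin{Remark}[gluing along a section]
For a Delzant polytope, Donaldson \cite[Section 2.2.2]{Do} sketches a
construction of the toric manifold by attaching charts
$\sqrt{x}\,e^{\sqrt{-1}\theta}$ to the product of the open polytope with the
torus. Duistermaat and Pelayo \cite[Section 4]{DP} compute, from Delzant's
reduction, the transition maps between the charts at the vertices, and describe
the manifold as glued from these charts. Our formula \eqref{eq:tau} is a local
form of theirs. Zung \cite{Zu}, in his discussion of toric manifolds, mentions
reconstructing the manifold from a Lagrangian section. Karshon and Kuroki
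\cite[Section 1]{KK} point out that local versions of Wiemeler's regular
sections could be used to classify smooth locally standard torus actions.
\end{Remark}

\begin{Remark}[the sheaf of automorphisms]
The exact sequence \eqref{eq:seq} and its use are due, for compact toric
orbifolds, to Lerman and Tolman \cite[Section 7]{LT}. They build on \cite{HS},
and for free actions the method goes back to Duistermaat \cite{Du}.
Lemma~\ref{lem:divide} is the special case of \cite[Theorem 3.1]{HS} that we
need. We prove it by a division argument of a kind familiar from the smooth
theory of cutting; cf.\ \cite{Ka}. Lemma~\ref{lem:normal} is the standard toric
normal form \cite{De}. The contribution of the present paper is to show that
these local ingredients, arranged around the single model $\C^n$, already prove
Theorem~\ref{thm:main} for arbitrary $W$.
\end{Remark}

\section{Local models and the existence of symplectic toric manifolds}
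\label{sec:exist}

In this section we attach a model to each chart of $W$, compare the models of
different charts, and glue them.

\medskip\noindent\textbf{Notation and conventions.}
Manifolds, with or without corners, are Hausdorff and second countable. A
function on a subset of $\R^n$ is smooth if it locally extends to a smooth
function on an open set. An action on a disconnected manifold is called
effective if it is effective on each component; this is implicit in \cite{KL}.
Moment maps satisfy $d\langle\mu,\xi\rangle=-\omega(\xi_M,\cdot)$ for
$\xi\in\g$.

We fix $\psi\colon W\to\g^*$. For an open set $U\subset W$ we say ``over $U$''
for ``over $\psi|_U$'', we write $M|_U=\pi^{-1}(U)$, and we denote by
$\mathring U$ the interior of $U$ as a manifold with corners.

Put $\R^n_+=[0,\infty)^n$. The torus $\T^n=(S^1)^n$ acts on $\C^n$ by
coordinatewise multiplication. For the form
$\omega_0=\frac{\sqrt{-1}}{2\pi}\sum dz_j\wedge d\bar z_j$ this action has the
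moment map
\[
m\colon\C^n\to\R^n_+,\qquad m(z)=(|z_1|^2,\dots,|z_n|^2),
\]
which is a quotient map (Lemma~\ref{lem:quot}). A basis $v_1,\dots,v_n$ of
$\Z_G$ determines an isomorphism $(\chi_1,\dots,\chi_n)\colon G\to\T^n$, given
by $\chi_j(\exp\theta)=e^{2\pi\sqrt{-1}\theta_j}$ for $\theta=\sum\theta_jv_j$.

\begin{Definition}
A \emph{chart} on an open set $U\subset W$ is a diffeomorphism
$x=(x_1,\dots,x_n)$ from $U$ onto an open subset of $\R^n_+$ of the form
\[
x_j=\langle\psi,v_j\rangle+c_j,
\]
where $v_1,\dots,v_n$ is a basis of $\Z_G$ and the $c_j$ are constants.
\end{Definition}

Every point $w\in W$ lies in a chart. Indeed, take a cone for $w$ as in
Definition~\ref{def:ule} and complete $v_1,\dots,v_k$ to a basis of $\Z_G$. Put
$c_j=-\langle\epsilon,v_j\rangle$ for $j\le k$, and for $j>k$ take $c_j$ so
large that $x_j>0$ near $w$.

\begin{Definition}
The \emph{model} of a chart $x$ is the open set $M_x=m^{-1}(x(U))\subset\C^n$,
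with the form $\omega_0$, the $G$-action $(g\cdot z)_j=\chi_j(g)z_j$, and the
map $\pi_x=x^{-1}\circ m\colon M_x\to U$. Its \emph{section} is the continuous
map
\[
s_x\colon U\to M_x,\qquad
s_x(w)=\big(\sqrt{x_1(w)},\dots,\sqrt{x_n(w)}\,\big).
\]
\end{Definition}

Since $\langle\psi\circ\pi_x,v_j\rangle=|z_j|^2-c_j$, the model is a symplectic
toric $G$-manifold over $U$. Each of its points has the form $g\cdot s_x(w)$.
The map $(w,\exp\theta)\mapsto\exp\theta\cdot s_x(w)$ identifies
$\mathring U\times G$ with the dense open subset of $M_x$ on which no $z_j$
vanishes. There $z_j=\sqrt{x_j}\,e^{2\pi\sqrt{-1}\theta_j}$, so
\begin{equation}\label{eq:aa}
\omega_0=\sum_j dx_j\wedge d\theta_j=\langle d\psi\wedge d\theta\rangle .
\end{equation}
The last expression does not depend on the chart.

\begin{Lemma}\label{lem:change}
For any two charts $x$ and $y$ on $U$ there is a unique isomorphism
$\tau_{yx}\colon M_x\to M_y$ with $\tau_{yx}\circ s_x=s_y$.
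\end{Lemma}

\begin{proof}
Equivariance forces
\begin{equation}\label{eq:forced}
\tau_{yx}(g\cdot s_x(w))=g\cdot s_y(w).
\end{equation}
This proves uniqueness, and so it is enough to prove existence near a given
point $w_0\in U$.

Let $v_j$, $\chi_j$ belong to $x$, and $v'_j$, $\chi'_j$ to $y$. Near
$\psi(w_0)$ the set $\psi(U)$ is defined by the inequalities
$\langle\eta-\psi(w_0),v_j\rangle\ge0$, for those $j$ with $x_j(w_0)=0$. These
$v_j$ are therefore the primitive inward normals to the facets of $\psi(U)$ at
$\psi(w_0)$, a description that does not involve the chart. After renumbering
the coordinates and shrinking $U$, we thus have, for some $k$,
\[
v_j=v'_j \ \text{ and }\ x_j=y_j\quad (j\le k),\qquad\qquad
x_j>0\ \text{ and }\ y_j>0\quad (j>k).
\]
Write $v_j=\sum_l a_{lj}v'_l$ with $a_{lj}\in\Z$. Then
$\chi'_l=\prod_j\chi_j^{a_{lj}}$, and $a_{lj}=\delta_{lj}$ for $j\le k$. If
$z=g\cdot s_x(w)$, then $\chi_j(g)=z_j/|z_j|$ for $j>k$. Hence the $l$th
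coordinate $\sqrt{y_l(w)}\,\chi'_l(g)$ of $g\cdot s_y(w)$ equals
\begin{equation}\label{eq:tau}
z_l\prod_{j>k}\Big(\frac{z_j}{|z_j|}\Big)^{a_{lj}}\quad\text{if } l\le k,
\qquad\quad
\sqrt{y_l(\pi_x(z))}\,\prod_{j>k}\Big(\frac{z_j}{|z_j|}\Big)^{a_{lj}}
\quad\text{if } l>k .
\end{equation}
These are smooth functions of $z\in M_x$. So \eqref{eq:forced} defines a smooth
equivariant map over $U$, and exchanging $x$ and $y$ gives a smooth inverse. By
\eqref{eq:aa} the map is symplectic on a dense set, hence everywhere.
\end{proof}

\begin{Lemma}\label{lem:glue}
Let $\{U_i\}$ be an open cover of $W$, and let $M_i$ be a symplectic toric
$G$-manifold over $U_i$. Let
$\varphi_{ij}\colon M_j|_{U_i\cap U_j}\to M_i|_{U_i\cap U_j}$ be isomorphisms
with $\varphi_{ij}\varphi_{jk}=\varphi_{ik}$ over $U_i\cap U_j\cap U_k$. Then
there are a symplectic toric $G$-manifold $M$ over $W$ and isomorphisms
$\varphi_i\colon M|_{U_i}\to M_i$ with $\varphi_i\varphi_j^{-1}=\varphi_{ij}$.
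\end{Lemma}

\begin{proof}
Glue the $M_i$ along the $\varphi_{ij}$. The forms, the actions and the maps to
$W$ agree on overlaps. The resulting space is Hausdorff, because two of its
points either lie in one $M_i$ or have different images in $W$. It is second
countable, because countably many $U_i$ cover $W$. The remaining conditions of
Definition~\ref{def:over} are local over $W$; for the quotient map see
Lemma~\ref{lem:quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take all the charts of $W$, their models, and the isomorphisms $\tau_{yx}$ over
the overlaps. Over a triple overlap, $\tau_{x''x'}\tau_{x'x}$ and $\tau_{x''x}$
both take $s_x$ to $s_{x''}$, so they are equal. Now apply
Lemma~\ref{lem:glue}.
\end{proof}

We denote the manifold just constructed by $M_0$. By construction,
$M_0|_U\simeq M_x$ for every chart $x$ on an open set $U$.

\begin{Example}
Let $G=\R/\Z$ and $W=[0,1]$, with the charts $x=\psi$ on $[0,1)$ and $y=1-\psi$
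on $(0,1]$. Both models are the open unit disc,
$\tau_{yx}(z)=\sqrt{1-|z|^2}\;\bar z/|z|$, and $M_0$ is the two-sphere.
\end{Example}

\section{Automorphisms of symplectic toric manifolds}\label{sec:aut}

Let $\cH$ be the sheaf on $W$ whose sections over $U$ are the automorphisms of
$M_0|_U$. In this section we express $\cH$ in terms of the sheaf $C^\infty_W$
of smooth real functions.

The differential of $\psi$ is invertible at every point. So for
$f\in C^\infty(U)$ there is a unique smooth map $\nabla f\colon U\to\g$ with
$df=\langle d\psi,\nabla f\rangle$. In a chart,
$\nabla f=\sum(\partial f/\partial x_j)v_j$. Define
\[
E(f)\colon M_0|_U\to M_0|_U,\qquad E(f)(p)=\exp\big(\nabla f(\pi(p))\big)\cdot p .
\]

\begin{Proposition}\label{prop:seq}
The sheaf $\cH$ is abelian, and there is an exact sequence of sheaves
\begin{equation}\label{eq:seq}
0\longrightarrow \Z_G\times\R\longrightarrow C^\infty_W
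\stackrel{E}{\longrightarrow}\cH\longrightarrow0,
\end{equation}
in which the constant sheaf $\Z_G\times\R$ is embedded by
$(\xi,b)\mapsto\langle\psi,\xi\rangle+b$.
\end{Proposition}

The one point that needs care is smoothness at the boundary of $W$. We settle
it first.

\begin{Lemma}\label{lem:divide}
Let $x$ be a chart on $U$. Every automorphism $\varphi$ of $M_x$ has the form
$\varphi(z)=h(\pi_x(z))\cdot z$ for a smooth map $h\colon U\to G$.
\end{Lemma}

\begin{proof}
Let $\varphi_j$ be the $j$th coordinate of $\varphi$. The function
$\varphi_j(z)\bar z_j$ is smooth and invariant, so it equals $u_j\circ\pi_x$ for
a smooth $u_j\colon U\to\C$. Since $|\varphi_j(z)|=|z_j|$, we have $|u_j|=x_j$.
In particular $u_j$ vanishes where $x_j$ does, so $u_j=x_jh_j$ with $h_j$
smooth: near a point with $x_j=0$, take
$h_j=\int_0^1(\partial_ju_j)(x_1,\dots,tx_j,\dots,x_n)\,dt$. Then $|h_j|=1$ and
$\varphi_j(z)=h_j(\pi_x(z))\,z_j$ where $z_j\neq0$, and by continuity
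everywhere. Define $h$ by $\chi_j\circ h=h_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seq}]
The statement is local, so we work in a model $M_x$. By Lemma~\ref{lem:divide},
$\cH$ is abelian, and every automorphism is locally of the form
\[
z\mapsto\exp\big(\gamma(\pi_x(z))\big)\cdot z
\]
for a smooth $\g$-valued function $\gamma=\sum\gamma_jv_j$. Any map of this form
is an equivariant diffeomorphism over $U$. It replaces $\theta_j$ by
$\theta_j+\gamma_j$, so by \eqref{eq:aa} it pulls $\omega_0$ back to
\[
\omega_0+\sum dx_j\wedge d\gamma_j=\omega_0-\pi_x^*\,d\Big(\sum\gamma_j\,dx_j\Big).
\]
It is thus symplectic exactly when $\sum\gamma_j\,dx_j$ is closed. By the
Poincar\'e lemma on convex open subsets of $\R^n_+$, this happens exactly when
$\gamma$ is locally of the form $\nabla f$. Hence $E$ takes values in $\cH$ and
is a surjective homomorphism of sheaves.

The action is free over the dense set $\mathring U$. So $E(f)$ is the identity
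if and only if $\nabla f$ takes values in $\Z_G$, that is, if and only if
locally $f=\langle\psi,\xi\rangle+b$ with $\xi\in\Z_G$ and $b\in\R$. The pair
$(\xi,b)$ is determined by the germ of $f$.
\end{proof}

\section{Classification and characteristic classes}\label{sec:class}

It remains to pass from local to global.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $M$ be a symplectic toric $G$-manifold over $\psi$. By
Lemma~\ref{lem:normal} there are an open cover $\{U_i\}$ of $W$ and
isomorphisms $\varphi_i\colon M|_{U_i}\to M_0|_{U_i}$. The maps
$\varphi_i\varphi_j^{-1}$ form a \v Cech cocycle with values in $\cH$. On a
common refinement, other choices change it by a coboundary. So we obtain a class
in $H^1(W,\cH)$ that depends only on the isomorphism class of $M$.

By Lemma~\ref{lem:glue}, every class arises in this way. If $M$ and $M'$ have
the same class, then on a suitable cover
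$\varphi'_i\varphi_j'^{-1}=h_i\varphi_i\varphi_j^{-1}h_j^{-1}$ with
$h_i\in\cH(U_i)$, and the maps $\varphi_i'^{-1}h_i\varphi_i$ patch to an
isomorphism $M\to M'$. Thus the isomorphism classes are in bijection with
$H^1(W,\cH)$.

The space $W$ is paracompact and $C^\infty_W$ has partitions of unity, so
$H^q(W,C^\infty_W)=0$ for $q>0$. The long exact sequence of \eqref{eq:seq}
therefore gives an isomorphism
\[
H^1(W,\cH)\stackrel{\sim}{\longrightarrow}H^2(W,\Z_G\times\R).\qedhere
\]
\end{proof}

This completes the proof of the theorem. The bijection involves no choices,
commutes with restriction to open subsets of $W$, and sends $M_0$ to zero. The
following remark, which is not needed above, compares it with that of \cite{KL}.

\begin{Remark}[the Chern class and the horizontal class]
Over $\mathring W$ the manifold $M$ is a principal $G$-bundle, and for a
connection form $A$ one has $\omega=d\langle\mu,A\rangle+\pi^*\beta$ with $\beta$
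a closed two-form. The invariants of \cite[Section 5]{KL} are the classes on $W$
that restrict to the Chern class of this bundle and to $[\beta]$. (The inclusion
$\mathring W\subset W$ is a homotopy equivalence.) Up to the sign conventions
for \v Cech cocycles, they are the two components of our class.

To see this, refine the cover so that $\varphi_i\varphi_j^{-1}=E(f_{ij})$. Our
class is represented by the cocycle $(\xi,b)$ defined by
$\delta f=\langle\psi,\xi\rangle+b$. Over $\mathring W$ the $\varphi_i$ give
angle coordinates $\theta^{(i)}$ with
$\theta^{(i)}-\theta^{(j)}=\nabla f_{ij}$ modulo $\Z_G$. Since
$\delta(\nabla f)=\xi$, the cocycle $\xi$ represents the Chern class. Next write
$A=d\theta^{(i)}+\pi^*A_i$, and put
\[
\alpha_i=-\langle\psi,A_i\rangle,\qquad
\ell_{ij}=f_{ij}-\langle\psi,\nabla f_{ij}\rangle .
\]
Then $\beta=d\alpha_i$ by \eqref{eq:aa}, while
$\alpha_j-\alpha_i=-\langle\psi,d\nabla f_{ij}\rangle=d\ell_{ij}$ and
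$\delta\ell=b$. So $b$ corresponds to $[\beta]$ under the \v Cech--de Rham
isomorphism.
\end{Remark}

\appendix

\section{Quotient maps}\label{app:quot}

We use the following form of Whitney's theorem \cite{Wh}. As stated, it is also
the case of the group $\{\pm1\}^n$ in Schwarz's theorem \cite{Sc}.

\begin{Theorem}\label{thm:whitney}
A smooth function on $\R^n$ that is even in each variable has the form
$f(r_1^2,\dots,r_n^2)$ for a smooth function $f$ on $\R^n$.
\end{Theorem}

\begin{Lemma}\label{lem:quot}
Let $\pi\colon M\to W$ be a smooth surjection whose fibres are the $G$-orbits.
Then $\pi$ is a quotient map if and only if every invariant smooth real function
descends to a smooth function on $W$. This condition is local over $W$, and it
implies that $\pi$ is open. It holds for $m\colon\C^n\to\R^n_+$.
\end{Lemma}

\begin{proof}
Suppose that invariant smooth real functions descend. Averaging bump functions
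shows that every invariant open set is a union of sets $\{F\ne0\}$ with $F$
invariant and smooth, so $\pi$ is open. Multiplying by cut-off functions pulled
back from $W$ shows that invariant smooth functions on $M|_U$ descend too, for
every open $U$. Since smoothness can be checked on an open cover, the condition
is local. An invariant smooth map to a manifold with corners now descends to a
continuous map, which is smooth in coordinates on the target. The converse is
trivial.

Finally, if $F$ is a smooth $\T^n$-invariant function on $\C^n$, then
$F|_{\R^n}$ is even in each variable. Theorem~\ref{thm:whitney} gives a smooth
$f$ with $F=f\circ m$ on $\R^n$, and by invariance on all of $\C^n$.
\end{proof}

\section{Neighbourhoods of orbits}\label{app:normal}

The orbits of a Hamiltonian torus action are isotropic. If $\cO$ is the orbit of
$p$, then the stabilizer of $p$ acts on the symplectic vector space
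$V_p=(T_p\cO)^\omega/T_p\cO$. The following normal form is due to Guillemin and
Sternberg \cite{GS} and to Marle \cite{Ma}.

\begin{Theorem}\label{thm:normal}
Let $p$ and $p'$ be points of two symplectic manifolds with Hamiltonian actions
of a torus $G$. Suppose that they have the same stabilizer $K$, and that $V_p$
and $V_{p'}$ are isomorphic symplectic representations of $K$. Then there is an
equivariant symplectomorphism between invariant open neighbourhoods of $p$ and
$p'$ that takes $p$ to $p'$.
\end{Theorem}

\begin{Lemma}\label{lem:normal}
Let $M$ be a symplectic toric $G$-manifold over $\psi$. Every $w\in W$ has a
neighbourhood $U$ with a chart $x$ such that $M|_U$ is isomorphic to $M_x$, and
hence to $M_0|_U$.
\end{Lemma}

\begin{proof}
Let $p\in\pi^{-1}(w)$ have orbit $\cO$ and stabilizer $K$, and put $k=\dim K$.
Then $\dim V_p=2k$. As a representation of the compact group $K$, the space
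$T_pM$ is the sum of $V_p$ and the trivial representations $T_p\cO$ and
$(T_p\cO)^*$. An element of $K$ that acts trivially on $V_p$ thus acts trivially
on $T_pM$. Being an isometry of an invariant metric, it fixes the component of
$p$ pointwise, so it is the identity.

Choose an invariant compatible complex structure on $V_p$ and diagonalize. This
identifies $V_p$ with $(\C^k,\omega_0)$ and embeds $K$ in $\T^k$. As
$\dim K=k$, the embedding is onto. A subtorus is a direct factor, so
$K\simeq\T^k\times\{1\}$ extends to an isomorphism $G\simeq\T^n$. Let
$v_1,\dots,v_n$ be the corresponding basis of $\Z_G$.

Theorem~\ref{thm:normal} now applies to $p$ and the point
$p'=(0,\dots,0,1,\dots,1)\in\C^n$ with $k$ zeros. It gives an equivariant
symplectomorphism $z$ from a connected invariant neighbourhood $M|_U$ of $p$
onto an invariant open subset of $\C^n$. Since $\pi$ and $m$ are quotient maps,
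$z$ descends to a diffeomorphism $x$ from $U$ onto an open subset of $\R^n_+$.
The functions $x_j\circ\pi=|z_j|^2$ and $\langle\mu,v_j\rangle$ generate the same
circle action, so they differ by a constant. Hence $x$ is a chart, and $z$ is an
isomorphism from $M|_U$ to $M_x$.
\end{proof}

\end{document}
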